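\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the two-term Steklov asymptotics on cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steklov problem, Robin problem, cuboids, spectral asymptotics, lattice counting.}

\begin{abstract}
We give a short and elementary proof of the two-term asymptotic formula of Girouard, Lagac\'e, Polterovich and Savo for the Steklov counting function of a cuboid in $\R^d$. Instead of locating the Steklov eigenvalues, we count the negative eigenvalues of a single Robin problem. This leads to a lattice counting problem in the image of a round ball under an explicit map. We solve it using Fourier analysis in the plane only, and without stationary phase. The remainder is $O(\sigma^{d-7/3})$, which is the original estimate for $d=3,4$ and is smaller for $d\ge5$.
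\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Asymptotics of the Steklov spectrum}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outward normal $n$. The Steklov problem
\[
 \Delta u=0\ \text{ in }\Omega,\qquad \del_nu=\sigma u\ \text{ on }\del\Omega
\]
has a discrete spectrum $0=\sigma_0<\sigma_1\le\sigma_2\le\dots$, with counting function
\[
 N(\sigma)=\#\{k\ge0:\sigma_k<\sigma\}.
\]
If the boundary is piecewise $C^1$, the leading term of $N(\sigma)$ as $\sigma\to\infty$ depends only on the dimension and on the area of $\del\Omega$, see \cite{Ag}. The effect of edges has to be sought in the next term. For cuboids, that term was found by Girouard, Lagac\'e, Polterovich and Savo \cite[Theorem 1.1]{GLPS}. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main result}
From now on, $\Omega=(-a_1,a_1)\times\dots\times(-a_d,a_d)$. We write $\del^2\Omega$ for the union of its facets of dimension $d-2$, and $\omega_p$ for the volume of the unit ball of $\R^p$.

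\begin{thm}\label{thm:main}
If $d\ge3$, then, as $\sigma\to\infty$,
\begin{equation}\label{eq:main}
 N(\sigma)=C_1\Vol_{d-1}(\del\Omega)\,\sigma^{d-1}+C_2\Vol_{d-2}(\del^2\Omega)\,\sigma^{d-2}+O\big(\sigma^{d-7/3}\big),
\end{equation}
where
\[
 C_1=\frac{\omega_{d-1}}{(2\pi)^{d-1}},\qquad
 C_2=\frac{2^{\frac{d-2}2}\omega_{d-2}}{(2\pi)^{d-2}}-\frac{2G_{d-1,1}}{\pi^{d-1}}-\frac{\omega_{d-2}}{2(2\pi)^{d-2}},
\]
and
\[
 G_{p,1}=\int_{[0,\pi/2]^{p-1}}\arccot\bigg(\prod_{j=1}^{p-1}\csc\theta_j\bigg)\prod_{k=1}^{p-1}\sin^k\theta_k\de\theta_1\dots\de\theta_{p-1}.
\]
If $d=2$, then $N(\sigma)=\pi^{-1}\Vol_1(\del\Omega)\,\sigma+O(1)$.
\end{thm}

\begin{rem}
The remainder in \cite{GLPS} is $O(\sigma^\eta)$, with $\eta=2/3$ for $d=3$ and $\eta=d-2-\frac1{d-1}$ for $d\ge4$. We have $d-7/3=\eta$ for $d=3,4$, and $d-7/3<\eta$ for $d\ge5$. Thus Theorem \ref{thm:main} contains the original statement in every dimension.
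\end{rem}

\subsection{Outline of the proof}
We fix $\sigma$ and view $N(\sigma)$ as the number of negative eigenvalues of $-\Delta$ with the boundary condition $\del_nu=\sigma u$. The eigenvalues of this operator are sums of eigenvalues of $d$ independent problems on intervals. Each interval has two eigenvalues near $-\sigma^2$, and its other eigenvalues are \emph{exactly} the numbers $t^2$ for which an elementary function $\phi_j(t)$ is a positive integer. So we have to count integer points in the image of a ball under the map $(t_j)\mapsto(\phi_j(t_j))$. The volume of this set is the integral of an explicit Jacobian, which produces $G_{d-1,1}$. In the plane, we compare the number of points with the area by means of a bound on chords and the Poisson summation formula. Higher dimensions follow by moving the lattice one coordinate at a time.

\subsection{Discussion}
In \cite{GLPS}, the Robin problem serves to show that the separated Steklov eigenfunctions are complete. Each eigenvalue is then the solution of a coupled transcendental system. One has to prove existence and uniqueness of the solutions, group them into clusters, replace the clusters by approximate eigenvalues, and control the effect of these replacements on the counting function. The resulting lattice problem is solved using the decay of Fourier transforms of smooth convex bodies in all dimensions, with uniform control of the principal curvatures and their derivatives. None of these steps is needed below. With $\sigma$ fixed there is no coupled system, and the geometric information we need comes from two derivatives of a function of one variable. Beyond calculus and basic spectral theory, we use only the min--max principle and Poisson summation for smooth compactly supported functions.

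The closest later work is that of Baur and Larson \cite{BL} on Robin counting functions of cuboids with a large parameter. Their parameter has the opposite sign, so that there are no negative eigenvalues. They approximate the eigenvalues of an interval from both sides and, as in \cite{GLPS}, use uniform Fourier decay for families of smooth convex bodies. Bullent \cite{Bu} obtained two-term Steklov asymptotics for the product of a ball and an interval, using phase functions, slicing and van der Corput's method. Manifolds with edges were studied microlocally by Ivrii, whose two-term formula \cite[Theorem 4.2]{Iv} requires the dihedral angles to exceed $\pi$.

The individual ingredients of our proof are known, and the simplification comes from the way they are combined. The duality between the Robin and Steklov problems is familiar from \cite{Fr,AM}; see \cite[Corollary 1.3]{Iv} for the form used here. The computation on an interval is standard; compare \cite[Section 2.1]{GLPS} and the arctangent equation in the proof of \cite[Lemma 3.1]{BL}. The planar case of Lemma \ref{lem:lattice} is an instance of van der Corput's theorem \cite{vdC}. We prove it in full by the usual smoothing argument, which is also used in \cite{GLPS}. The idea of bounding a Fourier transform by lengths of chords is due to Podkorytov \cite{Po}, and finite differences are used in this context in \cite{BT}. Averaging over translates of the lattice is a classical device, see \cite{Ke}. We make no claim that the exponent in \eqref{eq:main} is optimal.

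\subsection*{Plan of the paper}
Section \ref{sec:sep} reduces the problem to lattice counting. The counting is done in Section \ref{sec:asymp}, where Theorem \ref{thm:main} is proved. Appendix \ref{app} identifies the integral that we obtain with $G_{d-1,1}$.

Throughout, $\N=\{1,2,\dots\}$ and $\sigma$ is sufficiently large in terms of $\Omega$. All implied constants depend only on $\Omega$. In particular, they do not depend on $\sigma$.

\section{Robin eigenvalues and separation of variables}\label{sec:sep}

\subsection{Separation of variables}
For $j=1,\dots,d$, consider the problem
\begin{equation}\label{eq:interval}
 -v''=\lambda v\ \text{ on }(-a_j,a_j),\qquad \pm v'(\pm a_j)=\sigma v(\pm a_j),
\end{equation}
in which $\sigma$ is fixed and $\lambda$ is the spectral parameter. It is a regular Sturm--Liouville problem, so its eigenvalues are simple and its eigenfunctions form an orthogonal basis of $L^2(-a_j,a_j)$.

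\begin{lem}\label{lem:robin}
$N(\sigma)$ is the number of $d$-tuples $(\lambda_1,\dots,\lambda_d)$ with $\lambda_1+\dots+\lambda_d<0$, where $\lambda_j$ is an eigenvalue of the $j$-th problem \eqref{eq:interval}.
\end{lem}

\begin{proof}
The min--max principle (see \cite[Chapter 7]{LMP}) states that
\[
 \sigma_k=\min_{\substack{V\subset H^1(\Omega)\\ \dim V=k+1}}\ \max_{u\in V\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2}{\int_{\del\Omega}u^2},
\]
the quotient being $+\infty$ if its denominator vanishes. Hence $N(\sigma)$ is the largest dimension of a subspace of $H^1(\Omega)$ on which the form $\int_\Omega|\nabla u|^2-\sigma\int_{\del\Omega}u^2$ is negative definite. This is the number of negative eigenvalues of the associated operator in $L^2(\Omega)$, which is $-\Delta$ with the condition $\del_nu=\sigma u$. The products $v_1(x_1)\cdots v_d(x_d)$ of eigenfunctions of \eqref{eq:interval} are eigenfunctions of this operator, with eigenvalues $\lambda_1+\dots+\lambda_d$, and they form an orthogonal basis of $L^2(\Omega)$.
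\end{proof}

\subsection{The spectrum of an interval}
For $t\in\R$, let
\begin{equation}\label{eq:phi}
 \phi_j(t)=\frac2\pi\Big(a_jt-\arctan\frac t\sigma\Big),\qquad\text{so that}\qquad
 \phi_j'(t)=\frac2\pi\Big(a_j-\frac{\sigma}{\sigma^2+t^2}\Big).
\end{equation}
Since $\sigma>1/a_j$, the function $\phi_j$ is an odd increasing diffeomorphism of $\R$. We denote its inverse by $\alpha_j$.

\begin{lem}\label{lem:interval}
The spectrum of \eqref{eq:interval} consists of the numbers $\alpha_j(n)^2$, $n\in\N$, and of two negative eigenvalues, both satisfying $|\lambda+\sigma^2|\le a_j^{-2}$.
\end{lem}

\begin{proof}
Write $a=a_j$. Let $\lambda=t^2$ with $t>0$, and put $\theta=\arctan(t/\sigma)$. The condition at $-a$ makes $v$ a multiple of $\sin(t(x+a)-\theta)$. The condition at $a$ then reads $\sin(2at-2\theta)=0$, that is, $\phi_j(t)\in\N$.

Let $\lambda\le0$. By symmetry, $v$ is even or odd. The functions $1$ and $x$ would require $\sigma=0$ and $\sigma=1/a$, so $\lambda=-\beta^2$ with $\beta>0$. For $\cosh\beta x$ and $\sinh\beta x$, the boundary conditions become
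\[
 \beta\tanh(a\beta)=\sigma\qquad\text{and}\qquad\beta\coth(a\beta)=\sigma.
\]
The left-hand sides increase strictly to infinity, from $0$ and $1/a$ respectively, so each equation has exactly one root. At these roots $|\beta^2-\sigma^2|$ equals $\beta^2/\cosh^2(a\beta)$ and $\beta^2/\sinh^2(a\beta)$ respectively, and both are at most $a^{-2}$.
\end{proof}

\subsection{Reduction to lattice counting}
For $P\subset\{1,\dots,d\}$, write $p=|P|$ and $q=d-p$. Let $N_P(\sigma)$ count those tuples in Lemma \ref{lem:robin} for which $\{j:\lambda_j>0\}=P$. There are $2^d$ of them if $p=0$ and none if $p=d$, so
\begin{equation}\label{eq:sum}
 N(\sigma)=2^d+\sum_{1\le|P|\le d-1}N_P(\sigma).
\end{equation}
For nonempty $P$ and $r>0$, set
\[
 F_P(x)=\Big(\sum_{j\in P}\alpha_j(x_j)^2\Big)^{1/2},\qquad E_P(r)=\{x\in\R^P:F_P(x)<r\}.
\]
A tuple whose positive entries are indexed by $P$ is given by a point $n\in\N^P$ and one of the $2^q$ choices of negative entries. By Lemma \ref{lem:interval}, its sum differs from $F_P(n)^2-q\sigma^2$ by at most $A=\sum_{j=1}^da_j^{-2}$. Therefore, for $1\le p\le d-1$ and $r_\pm=\sqrt{q\sigma^2\pm A}$,
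\begin{equation}\label{eq:bracket}
 2^q\,\#\big(\N^P\cap E_P(r_-)\big)\le N_P(\sigma)\le2^q\,\#\big(\N^P\cap E_P(r_+)\big).
\end{equation}

The set $E_P(r)$ is the image of the ball $\{|t|<r\}\subset\R^P$ under $(t_j)\mapsto(\phi_j(t_j))$. It is thus symmetric about the coordinate hyperplanes, its diameter is $O(r)$, and
\begin{equation}\label{eq:volume}
 \Vol_pE_P(r)=\Big(\frac2\pi\Big)^p\int_{|t|<r}\ \prod_{j\in P}\Big(a_j-\frac\sigma{\sigma^2+t_j^2}\Big)\de t.
\end{equation}
The next lemma gives all that we need to know about its shape.

\begin{lem}\label{lem:convex}
There are $L,\kappa>0$, depending only on $\Omega$, such that $F_P$ is $L$-Lipschitz and
\[
 F_P\Big(\frac{x+y}2\Big)^2\le\frac{F_P(x)^2+F_P(y)^2}2-\kappa|x-y|^2\qquad\text{for all }x,y\in\R^P.
\]
In particular, $E_P(r)$ is convex.
\end{lem}

\begin{proof}
Uniformly in $t\in\R$,
\[
 \phi_j'(t)=\frac{2a_j}\pi+O(\sigma^{-1}),\qquad t\phi_j''(t)=\frac{4\sigma t^2}{\pi(\sigma^2+t^2)^2}=O(\sigma^{-1}).
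\]
So $\alpha_j'$ is uniformly bounded, which gives the first claim. The second follows because, with $t=\alpha_j(s)$,
\[
 (\alpha_j^2)''(s)=2\,\frac{\phi_j'(t)-t\phi_j''(t)}{\phi_j'(t)^3}=\frac{\pi^2}{2a_j^2}+O(\sigma^{-1})
\]
is bounded below by a positive constant.
\end{proof}

\section{Eigenvalue asymptotics}\label{sec:asymp}

\subsection{The partial counting functions}
Put
\[
 a_P=\prod_{j\in P}a_j,\qquad J_p=\int_{\{t\in\R^p:\,|t|<1\}}\frac{\de t}{1+t_p^2}.
\]
Theorem \ref{thm:main} will be obtained by inserting the following formulas in \eqref{eq:sum}.

\begin{prop}\label{prop:NP}
If $1\le p\le d-1$, then
\begin{equation}\label{eq:oneterm}
 N_P(\sigma)=\frac{2^qq^{p/2}\omega_p}{\pi^p}\,a_P\,\sigma^p+O(\sigma^{p-1}).
\end{equation}
If $p=d-1\ge2$, then
\begin{equation}\label{eq:twoterm}
 N_P(\sigma)=\frac{2\omega_p}{\pi^p}\,a_P\,\sigma^p-\Big(\frac{2J_p}{\pi^p}+\frac{\omega_{p-1}}{\pi^{p-1}}\Big)\sigma^{p-1}\sum_{j\in P}a_{P\setminus\{j\}}+O(\sigma^{p-4/3}).
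\end{equation}
\end{prop}

The proof is given in subsection \ref{sec:proofNP}, after two lemmas.

\subsection{A Fourier estimate in the plane}
We use the convention $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\de x$.

\begin{lem}\label{lem:fourier}
Let $p=2$, and let $\chi_r$ be the indicator function of $E_P(r)$. Then $\widehat{\chi_r}(\xi)=O(r^{1/2}|\xi|^{-3/2})$ for all $r>0$ and $\xi\ne0$.
\end{lem}

\begin{proof}
Let $\ell(s)$ be the length of the chord $E_P(r)\cap\{x\cdot\xi=s|\xi|\}$, so that $\widehat{\chi_r}(\xi)=\widehat\ell(|\xi|)$. By convexity, $\ell$ is positive and concave on an interval $(s_0,s_1)$ and vanishes elsewhere.

By Lemma \ref{lem:convex}, the midpoint $z$ of a chord of length $\ell$ satisfies $F_P(z)^2\le r^2-\kappa\ell^2$, whence $F_P(z)\le r-\kappa\ell^2/(2r)$. The open disc of radius $\kappa\ell^2/(2Lr)$ about $z$ therefore lies in $E_P(r)$. It follows that
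\begin{equation}\label{eq:chord}
 \ell(s)^2\le\frac{2Lr}\kappa\dist(s,\{s_0,s_1\})\qquad\text{for all }s\in\R.
\end{equation}

Put $h=1/(2|\xi|)$ and $D(s)=\ell(s+h)-2\ell(s)+\ell(s-h)$. Then $\int D=0$ and $\widehat D(|\xi|)=-4\widehat\ell(|\xi|)$. If $\dist(s,\{s_0,s_1\})>h$, then $\ell$ is concave on $[s-h,s+h]$, so $D(s)\le0$. The other points $s$ form a set of measure at most $4h$, on which $D=O(\sqrt{rh})$ by \eqref{eq:chord}. Hence
\[
 4|\widehat{\chi_r}(\xi)|\le\int|D|=2\int\max(D,0)=O(r^{1/2}h^{3/2}).\qedhere
\]
\end{proof}

\subsection{Counting lattice points}

\begin{lem}\label{lem:lattice}
Let $p\ge2$. For all $r>0$ and $y\in\R^P$,
\[
 \#\big((\Z^P+y)\cap E_P(r)\big)=\Vol_pE_P(r)+O\big((1+r)^{p-4/3}\big).
\]
\end{lem}

\begin{proof}
Denote the left-hand side by $S(y)$. Since $E_P(r)$ has diameter $O(r)$, the claim is trivial for bounded $r$, and we assume that $r$ is large.

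\emph{The case $p=2$.} Fix a smooth function $\psi\ge0$ with integral $1$, supported in the unit disc. Put $\epsilon=r^{-1/3}$ and $\psi_\epsilon(x)=\epsilon^{-2}\psi(x/\epsilon)$. As $F_P$ is $L$-Lipschitz, the functions $f_\pm=\chi_{r\pm L\epsilon}*\psi_\epsilon\in C_c^\infty(\R^2)$ satisfy $f_-\le\chi_r\le f_+$. So $S(y)$ lies between the two sums
\[
 \sum_{n\in\Z^2}f_\pm(n+y)=\sum_{m\in\Z^2}\widehat{\chi_{r\pm L\epsilon}}(m)\,\widehat\psi(\epsilon m)\,e^{2\pi im\cdot y},
\]
where we have used Poisson summation. The term $m=0$ is $\Vol_2E_P(r)+O(r\epsilon)$, because the integrand in \eqref{eq:volume} is bounded. By Lemma \ref{lem:fourier} and the bound $\widehat\psi(\xi)=O(\min(1,|\xi|^{-1}))$, the other terms contribute
\[
 O\bigg(r^{1/2}\sum_{0<|m|\le1/\epsilon}|m|^{-3/2}+\frac{r^{1/2}}\epsilon\sum_{|m|>1/\epsilon}|m|^{-5/2}\bigg)=O\big(r^{1/2}\epsilon^{-1/2}\big).
\]
Both errors are $O(r^{2/3})$.

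\emph{The case $p\ge3$.} Suppose that $y$ and $y'$ differ only in the coordinate $i$, and choose $j\in P\setminus\{i\}$. The sets $\Z^P+y$ and $\Z^P+y'$ lie on the same family of two-dimensional planes, obtained by fixing $x_k\in\Z+y_k$ for all $k\in P\setminus\{i,j\}$. Only $O(r^{p-2})$ of these planes meet $E_P(r)$, and each of the sections is a set $E_{\{i,j\}}(\rho)$ with $0<\rho\le r$. By the planar case, the number of points of either translate in such a section is its area plus $O(r^{2/3})$. Thus
\[
 S(y)=S(y')+O(r^{p-4/3}).
\]
Changing the coordinates one after another, we get the same estimate for arbitrary $y$ and $y'$. It remains to integrate over $y'\in[0,1)^P$, since the integral of $S$ over this cube is $\Vol_pE_P(r)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:NP}}\label{sec:proofNP}
Let $r$ be either of the radii $r_\pm$, so that $r=\sqrt q\,\sigma+O(\sigma^{-1})$, and let $M=\#(\N^P\cap E_P(r))$. In view of \eqref{eq:bracket}, it is enough to prove both formulas with $2^qM$ in place of $N_P(\sigma)$.

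For $Q\subset P$, put $Z_Q=\#(\Z^Q\cap E_Q(r))$, with $Z_\varnothing=1$. If $|Q|=k\ge1$, then $Z_Q=\Vol_kE_Q(r)+O(\sigma^{k-1})$. Indeed, $E_Q(r)$ is an interval for $k=1$, and Lemma \ref{lem:lattice} applies for $k\ge2$. Since $\sigma/(\sigma^2+t_j^2)\le\sigma^{-1}$, formula \eqref{eq:volume} gives
\begin{equation}\label{eq:ZQ}
 Z_Q=(2/\pi)^k\,\omega_k\,a_Q\,q^{k/2}\sigma^k+O(\sigma^{k-1}).
\end{equation}
By symmetry, $2^pM$ is the number of integer points of $E_P(r)$ with no zero coordinate. The integer points whose coordinates outside $Q$ vanish are counted by $Z_Q$, because $\alpha_j(0)=0$. By inclusion--exclusion,
\begin{equation}\label{eq:incl}
 2^pM=\sum_{Q\subset P}(-1)^{p-|Q|}Z_Q=Z_P-\sum_{j\in P}Z_{P\setminus\{j\}}+O(\sigma^{p-2}).
\end{equation}
Together with \eqref{eq:ZQ}, this proves \eqref{eq:oneterm}.

Now let $p=d-1\ge2$, so that $q=1$. Replacing $r$ by $\sigma$ changes \eqref{eq:volume} by $O(\sigma^{p-2})$. We do so, rescale $t$ by $\sigma$ and expand the product. By Lemma \ref{lem:lattice},
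\begin{align*}
 Z_P&=\Big(\frac{2\sigma}\pi\Big)^p\int_{|t|<1}\ \prod_{j\in P}\Big(a_j-\frac1{\sigma(1+t_j^2)}\Big)\de t+O(\sigma^{p-4/3})\\
 &=\Big(\frac2\pi\Big)^p\Big(\omega_p\,a_P\,\sigma^p-J_p\,\sigma^{p-1}\sum_{j\in P}a_{P\setminus\{j\}}\Big)+O(\sigma^{p-4/3}).
\end{align*}
Substituting this in \eqref{eq:incl}, using \eqref{eq:ZQ} for the terms $Z_{P\setminus\{j\}}$ and multiplying by $2^{1-p}$, we obtain \eqref{eq:twoterm}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
If $d=2$, then \eqref{eq:sum} and \eqref{eq:oneterm} give $N(\sigma)=4(a_1+a_2)\sigma/\pi+O(1)$, as required.

Let $d\ge3$, and put $e_p=\sum_{|P|=p}a_P$. In \eqref{eq:sum}, we use \eqref{eq:twoterm} for $p=d-1$ and \eqref{eq:oneterm} for $p\le d-2$. The terms with $p\le d-3$ are $O(\sigma^{d-3})$. Each set of $d-2$ indices is of the form $P\setminus\{j\}$, $j\in P$, in exactly two ways. Therefore
\begin{multline*}
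 N(\sigma)=\frac{2\omega_{d-1}}{\pi^{d-1}}\,e_{d-1}\,\sigma^{d-1}\\
 +4\bigg(\frac{2^{\frac{d-2}2}\omega_{d-2}}{\pi^{d-2}}-\frac{J_{d-1}}{\pi^{d-1}}-\frac{\omega_{d-2}}{2\pi^{d-2}}\bigg)e_{d-2}\,\sigma^{d-2}+O(\sigma^{d-7/3}).
\end{multline*}
The cuboid has $2^q$ facets of dimension $p$ parallel to $\R^P$, each of volume $2^pa_P$. Hence $e_{d-1}=2^{-d}\Vol_{d-1}(\del\Omega)$ and $e_{d-2}=2^{-d}\Vol_{d-2}(\del^2\Omega)$. Since $J_{d-1}=2^{d-1}G_{d-1,1}$ by Lemma \ref{lem:G}, we arrive at \eqref{eq:main}.\qed

\appendix

\section{The constant $C_2$}\label{app}

\begin{lem}\label{lem:G}
For $p\ge2$, we have $J_p=2^pG_{p,1}$.
\end{lem}

\begin{proof}
The divergence theorem for the field $(0,\dots,0,\arctan t_p)$ gives
\[
 J_p=\int_{\mathbb S^{p-1}}t_p\arctan t_p\de S=2^p\int_{\mathbb S^{p-1}\cap(0,\infty)^p}t_p\arccot(1/t_p)\de S.
\]
Take spherical coordinates $\theta\in(0,\pi/2)^{p-1}$, numbered so that
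\[
 t_p=\prod_{k=1}^{p-1}\sin\theta_k,\qquad \de S=\prod_{k=1}^{p-1}\sin^{k-1}\theta_k\de\theta_1\dots\de\theta_{p-1}.
\]
The last integral then becomes the one defining $G_{p,1}$.
\end{proof}

\begin{rem}
The positivity of $C_2$, proved in \cite[Appendix B]{GLPS}, also follows. The unit ball of $\R^{d-1}$ lies in the product of the unit ball of $\R^{d-2}$ with $(-1,1)$, so $J_{d-1}\le\frac\pi2\omega_{d-2}$. Hence $C_2\ge\big(2^{\frac{d-2}2}-1\big)\omega_{d-2}/(2\pi)^{d-2}>0$ for all $d\ge3$.
\end{rem}

\end{document}
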